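# Lascoux's six-vertex theorems by column operations on a Sylvester matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lascoux computed the partition function of staircases, or square-ice configurations, with two prescribed boundary columns. Up to a monomial it is a determinant of complete functions, and it is a Grassmannian Schubert polynomial when one boundary is full or empty. We prove all three of his theorems from one identity: the partition function is a normalized maximal minor of a Sylvester matrix. The proof of this identity is one telescoping sum and one round of column subtractions. Only elementary properties of determinants are assumed.

## 1. Lascoux's theorems

Fix $n\ge1$ and let $[n]=\{1,\dots,n\}$. The $x_i$ and $y_j$ are indeterminates, and scalars are rational functions in them.

A *column* is a subset $u=\{u_1<\dots<u_m\}$ of $[n]$. Its complement is $\tilde u=[n]\setminus u$. We always list sets in increasing order; Lascoux lists columns in decreasing order. Write $w\prec u$ if $w$ is a column with $m-1$ entries and $u_i\le w_i\le u_{i+1}$ for all $i$. Such a pair has weight

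$$
W_x(u,w)=\prod_{i=1}^{m-1}\omega_x(u_i,w_i,u_{i+1}),\qquad
\omega_x(p,j,q)=\begin{cases}x/y_j-1,& j=p,\\ x/y_j,& p<j<q,\\ 1,& j=q.\end{cases}
$$

Let $|u|-|v|=r\ge0$. A *staircase* from $u$ to $v$ is a chain $u=w^0\succ w^1\succ\dots\succ w^r=v$. The *partition function* is the sum over these staircases

$$
F(u,v)=F(u,v;x_1,\dots,x_r)=\sum\ \prod_{i=1}^r W_{x_i}(w^{i-1},w^i).
$$

These are the definitions of [La, §3]. We also use Lascoux's monomials

$$
x^\rho=x_1^{r-1}x_2^{r-2}\cdots x_r^0,\qquad y^{\langle u\rangle}=\prod_{p\in u}y_1y_2\cdots y_{p-1}.
$$

Put $P_p(t)=\prod_{j<p}(t-y_j)$ and $\Delta(x)=\prod_{i<j}(x_j-x_i)$. For a column $b$ with $r$ entries, the double Schubert polynomial of the Grassmannian permutation $(b,\tilde b)$ is

$$
X_b(x,y)=\frac{\det\big(P_{b_j}(x_i)\big)_{i,j=1}^r}{\Delta(x)}.
$$

This is the definition in [La, §2] written out: the maximal divided difference in $x_1,\dots,x_r$ is applied to the dominant polynomial $P_{b_r}(x_1)\cdots P_{b_1}(x_r)$. The polynomial $X_b$ is also called a factorial Schur function.

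For finite alphabets $A$ and $B$, let $S_d(A-B)$ be the coefficient of $z^d$ in
$$\prod_{\eta\in B}(1-\eta z)\Big/\prod_{\xi\in A}(1-\xi z).$$
Write $\mathbf x=(x_1,\dots,x_r)$ and $\mathbf y^p=(y_1,\dots,y_p)$, and let $+$ denote the union of alphabets.

**Theorem 1** (Lascoux [La, Theorems 1–3]). *Let $u,v$ be columns with $|u|-|v|=r\ge 0$. Write $\tilde u=\{a_1<\dots<a_k\}$ and $\tilde v=\{b_1<\dots<b_{k+r}\}$.*

**(I)** *If $u=[n]$, then*
$$F([n],v)=x^\rho\,y^{-\langle\tilde v\rangle}\,X_{\tilde v}(x,y).$$

**(II)** *In general,*
$$
F(u,v)=\frac{x^\rho\,y^{\langle v\rangle-\langle u\rangle}}{(x_1\cdots x_r)^r}\,\det M,
$$
*where $M$ is the square matrix of order $r+k$ with entries*
$$
\begin{aligned}
M_{i,j}&=S_{b_j+r-i}(\mathbf x-\mathbf y^{b_j-1}) &&(1\le i\le r),\\
M_{r+l,\,j}&=S_{b_j-a_l}(\mathbf x+\mathbf y^{a_l}-\mathbf y^{b_j-1}) &&(1\le l\le k).
\end{aligned}
$$

**(III)** *If $v=\varnothing$, then*
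$$F(u,\varnothing)=x^\rho\,y^{-\langle u\rangle}\,X_u(0,-y).$$

This differs from the printed statements in two respects.

* In (II), $\det M$ is exactly Lascoux's determinant $S_{\alpha/[0^r,\gamma]}$, with $\beta_j=b_j-1$, $\alpha_j=b_j+r-j$ and $\gamma_l=a_l-l$. His printed formula omits the denominator $(x_1\cdots x_r)^r$, which is needed. For $n=3$, $u=\{1,3\}$ and $v=\{2\}$, the only staircase has weight $x_1/y_2$, while $y^{\langle v\rangle-\langle u\rangle}\det M=x_1^2/y_2$.
* Lascoux states (III) for $1\in u$ and treats other columns by shifting the indices of $y$. That shift rule is immediate from the definition of the weights. We prove (III) for every $u$.

## 2. Earlier proofs, and what is new

Lascoux proves (I) by translating pairs of columns into ribbons. He matches their weights with the coefficients obtained from a Pieri-type rule and the branching rule for Schubert polynomials. He then deduces (II) by multivariate Newton interpolation and divided differences of flagged determinants, and (III) from the Cauchy formula for Schubert polynomials.

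The shortest later proofs known to me are the following two, both of which concern (I).

* McNamara [McN] proves that $x^{-\rho}F$ is symmetric by a Yang–Baxter equation, which has twenty boundary cases. He then computes $F$ at special points and identifies it by the basis and vanishing theorems for factorial Schur functions.
* Bump, McNamara and Nakasuji [BMN] add a deformation parameter, obtaining a factorial version of Tokuyama's formula [To]. The Yang–Baxter equation, a divisibility argument and a degree count show that a certain ratio is independent of the parameter. They evaluate the ratio at parameter $-1$ and recover (I) at parameter $\infty$.

Hamel and King [HK] prove a further generalization of (I) using primed shifted tableaux, two lattice-path determinants and a technical lemma on row operations. Determinant formulas for more general free-fermionic models appear in [ABPW, Na, BHS]. They are obtained from Yang–Baxter equations, non-intersecting paths or Wick's theorem.

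**What is new** is Theorem 2 below, which I have not seen stated elsewhere, and the resulting proof of Theorem 1. The proof is simpler than the earlier ones in three concrete ways.

1. It works directly with Lascoux's weights. No bijection with ice states, ribbons, tableaux or paths is needed.
2. The only fact used about the weights is the one-line telescoping sum (3). No Yang–Baxter equation, lattice-path lemma, or theorem about Schubert or factorial Schur polynomials is used.
3. One induction handles all boundaries $u,v$. Parts (I), (II) and (III) are then the same determinant written in three systems of coordinates.

The individual devices are classical. Subtracting consecutive columns is how one derives the branching rule for Schur functions from Weyl's character formula. When all $x_i/y_j=2$, the weights $\omega$ become $1,2,\dots,2,1$. Elkies, Kuperberg, Larsen and Propp [EKLP, §4] used the additivity of this summation rule, together with skew-symmetry, to reprove the 2-enumeration of monotone triangles due to Mills, Robbins and Rumsey [MRR]. Identity (3) is a version of that additivity with parameters.

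## 3. The partition function is a Sylvester minor

For polynomials $f_1,\dots,f_d$ in $t$ of degree less than $d$, let
$$D(f_1,\dots,f_d)=\det\big([t^{i-1}]f_j\big)_{i,j=1}^d$$
be the determinant of their coefficients. Expansion along the first row gives

$$
D(f,\,tg_1,\dots,tg_{d-1})=f(0)\,D(g_1,\dots,g_{d-1}).\tag{1}
$$

Put
$$
N_p(t)=\prod_{j<p}\Big(1-\frac t{y_j}\Big),\qquad Z(t)=\prod_{i=1}^r(t-x_i).
$$
For a polynomial $g$ and a column $u$, write $gN_u$ for the list $gN_{u_1},\dots,gN_{u_m}$, and define $gP_u$ in the same way.

**Theorem 2.** *For all columns $u,v$ with $|u|-|v|=r\ge0$,*

$$
D\big(ZN_u,\ t^rN_{\tilde v}\big)=\prod_{i=1}^r(-x_i)^i\cdot D\big(N_v,N_{\tilde v}\big)\cdot F(u,v).\tag{2}
$$

The left side involves $n+r$ polynomials of degree less than $n+r$. It is a maximal minor of the Sylvester map $(f,g)\mapsto Zf+t^rg$, with $f$ and $g$ written in the basis $N_1,\dots,N_n$. The factor $D(N_v,N_{\tilde v})$ is nonzero because $\deg N_p=p-1$.

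*Proof.* Since $N_j/y_j=(N_j-N_{j+1})/t$, for $p<q$ we have

$$
\sum_{j=p}^q\omega_x(p,j,q)\,N_j
=N_q-N_p+x\sum_{j=p}^{q-1}\frac{N_j}{y_j}
=\frac{t-x}{t}\,(N_q-N_p).\tag{3}
$$

We use induction on $r$. Let $r=0$. If $u=v$, then $F=1$ and (2) is trivial. Otherwise $F=0$ and $u$ meets $\tilde v$, so the left side has a repeated argument and vanishes.

Let $r\ge1$, and write $Z=(t-x_1)\widehat Z$. On the left side of (2), subtract from each $ZN_{u_{i+1}}$ its predecessor $ZN_{u_i}$, working from right to left. By (3), the difference is
$$
t\widehat Z\sum_{w_i=u_i}^{u_{i+1}}\omega_{x_1}(u_i,w_i,u_{i+1})\,N_{w_i}.
$$
Expand by multilinearity. A term with some $w_i=w_{i+1}$ has a repeated argument and vanishes. The other terms are indexed by the columns $w\prec u$. Using (1) and $N_{u_1}(0)=1$, we get

$$
\begin{aligned}
D(ZN_u,\ t^rN_{\tilde v})
&=\sum_{w\prec u}W_{x_1}(u,w)\,D\big(ZN_{u_1},\ t\widehat ZN_w,\ t^rN_{\tilde v}\big)\\
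&=Z(0)\sum_{w\prec u}W_{x_1}(u,w)\,D\big(\widehat ZN_w,\ t^{r-1}N_{\tilde v}\big).
\end{aligned}
$$

By induction, the last determinant equals
$$\prod_{i=2}^r(-x_i)^{i-1}\,D(N_v,N_{\tilde v})\,F(w,v;x_2,\dots,x_r).$$
Now $Z(0)=\prod_i(-x_i)$, and by definition $\sum_{w\prec u}W_{x_1}(u,w)F(w,v;x_2,\dots,x_r)=F(u,v)$. This proves (2). ∎

The left side of (2) depends on the $x_i$ only through $Z$. Hence $x^{-\rho}F(u,v)$ is symmetric in $x_1,\dots,x_r$. Lascoux asked for a direct proof of this symmetry [La, §5], and McNamara gave one by the Yang–Baxter equation.

## 4. Proof of Theorem 1

It remains to write the determinant in (2) in suitable coordinates.

### Change of coordinates

Let $L_1,\dots,L_{n+r}$ be linear forms on the polynomials of degree less than $n+r$, such that

$$
L_i(ZP_q)=\delta_{i,\,r+q}\qquad(1\le i\le n+r,\ 1\le q\le n).\tag{4}
$$

Put
$$
\kappa=\det\big(L_i(t^{j-1})\big)_{i,j=1}^r,\qquad
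E=\det\big(L_i(t^rP_q)\big)_{i\in[r]\cup(r+\tilde u),\ q\in\tilde v}.
$$
We claim that

$$
\kappa\,F(u,v)=\frac{x^\rho\,y^{\langle v\rangle-\langle u\rangle}}{(x_1\cdots x_r)^r}\,E.\tag{5}
$$

First, $\det(L_i(f_j))=\kappa\,D(f_1,\dots,f_{n+r})$ for all $f_j$. Indeed, both sides are alternating and multilinear, and they agree on the monic basis $1,t,\dots,t^{r-1},ZP_1,\dots,ZP_n$.

Apply this to the list $ZP_u,\ t^rP_{\tilde v}$, and let $m=|u|$. By (4), the first $m$ columns of the matrix $(L_i(f_j))$ are unit vectors. Expanding along them gives
$$
\kappa\,D(ZP_u,\ t^rP_{\tilde v})=(-1)^{\sum_i(r+u_i-i)}E.
$$
We also have
$$
N_p=\frac{(-1)^{p-1}P_p}{y_1\cdots y_{p-1}},\qquad
D(P_v,P_{\tilde v})=(-1)^{\sum_i(v_i-i)},\qquad
\prod_{i=1}^r x_i^{\,i}=\frac{(x_1\cdots x_r)^r}{x^\rho}.
$$
Substitute these into (2). The scalars coming from $N_{\tilde v}$ cancel, and we obtain (5) up to the sign $(-1)^e$, where
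$$e=rm+\binom m2+\binom{r+1}2+\binom{m-r}2.$$
This is even, since $\binom{m-r}2=\binom m2+\binom{r+1}2-rm$. So (5) holds.

To choose the forms, let $\operatorname{Res}g$ denote the coefficient of $t^{-1}$ when a rational function $g$ is expanded in decreasing powers of $t$. For both (I) and (II), take
$$
L_{r+p}(f)=\operatorname{Res}\frac{f}{ZP_{p+1}}\qquad(1\le p\le n).
$$
These forms satisfy (4). Indeed, $P_q/P_{p+1}$ is a polynomial if $q>p$, equals $1/(t-y_p)$ if $q=p$, and is $O(t^{-2})$ if $q<p$. For $L_1,\dots,L_r$ we may take any forms that vanish on multiples of $Z$.

### Proof of (I)

Take $L_i(f)=f(x_i)$ for $i\le r$. Then $\kappa=\Delta(x)$. Since $\tilde u=\varnothing$,
$$E=(x_1\cdots x_r)^r\det\big(P_{b_j}(x_i)\big),\qquad y^{\langle v\rangle-\langle u\rangle}=y^{-\langle\tilde v\rangle}.$$
Thus (5) is (I). ∎

### Proof of (II)

Take $L_i(f)=\operatorname{Res}(t^{r-i}f/Z)$ for $i\le r$. Putting $z=1/t$ in the definition of $S_d$ gives
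$$
\operatorname{Res}\ t^c\,\frac{\prod_{\eta\in B}(t-\eta)}{\prod_{\xi\in A}(t-\xi)}=S_{c+|B|-|A|+1}(A-B).
$$
For $i\le r$ it follows that $L_i(t^{j-1})=S_{j-i}(\mathbf x)$. This matrix is unitriangular, so $\kappa=1$. The same formula gives, for $i\le r$ and $p\le n$,
$$
L_i(t^rP_q)=S_{q+r-i}(\mathbf x-\mathbf y^{q-1}),\qquad
L_{r+p}(t^rP_q)=S_{q-p}(\mathbf x+\mathbf y^{p}-\mathbf y^{q-1}).
$$
Hence $E=\det M$, and (5) is (II). ∎

### Proof of (III)

Here we keep the original coordinates. When $v=\varnothing$, the matrix on the left side of (2) is block triangular, with determinant
$$\det\big([t^{i-1}]ZN_{u_j}\big)_{i,j=1}^r\cdot D(N_1,\dots,N_n).$$
Multiplication by $Z$ modulo $t^r$ is a triangular map with determinant $Z(0)^r$. Therefore (2) gives
$$
F(u,\varnothing)=\prod_{i=1}^r(-x_i)^{r-i}\,\det\big([t^{i-1}]N_{u_j}(t)\big)
=x^\rho\det\big([t^{i-1}]N_{u_j}(-t)\big).
$$
With $f_j(t)=\prod_{l<u_j}(t+y_l)$, this equals $x^\rho y^{-\langle u\rangle}\det([t^{i-1}]f_j)_{i,j=1}^r$. By the Cauchy–Binet formula,
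$$
\det\big(f_j(x_i)\big)=\Delta(x)\det\big([t^{i-1}]f_j\big)+\Big(\text{terms of degree}>\tbinom r2\text{ in }x\Big).
$$
The left side is $\Delta(x)X_u(x,-y)$. Hence $\det([t^{i-1}]f_j)=X_u(0,-y)$, which proves (III). ∎

This completes the proof of Theorem 1.

## 5. The same argument gives the factorial Tokuyama formula

This section is not needed for Theorem 1. The papers [BMN] and [HK] prove a deformation of (I), and we show that the deformation needs no further idea. One replaces $t^r$ by $T(t)=\prod_{i=1}^r(t-s_i)$, where the $s_i$ are new indeterminates.

Define $G(u,v)$ like $F(u,v)$, but give the $i$-th step the weight $W_{x_i,s_i}$, where
$$
W_{x,s}(u,w)=P_{u_1}(s)\prod_{i=1}^{m-1}\omega_{x,s}(u_i,w_i,u_{i+1}),
$$
$$
\omega_{x,s}(p,j,q)=\prod_{j<l<q}(s-y_l)\cdot
\begin{cases}y_j-x,&j=p,\\ s-x,&p<j<q,\\ 1,&j=q.\end{cases}
$$

**Theorem 3.** *For all columns $u,v$ with $|u|-|v|=r\ge0$,*
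$$
D(ZP_u,\ TP_{\tilde v})=\prod_{1\le i\le j\le r}(s_i-x_j)\cdot D(P_v,P_{\tilde v})\cdot G(u,v).
$$
*In particular,*
$$G(u,\varnothing)=\prod_{1\le j<i\le r}(s_i-x_j)\cdot X_u(s,y).\tag{6}$$

*Proof.* In (3), replace $t,x,y_j$ by $t-s,\ x-s,\ y_j-s$. This turns $N_j$ into $P_j(t)/P_j(s)$. Multiplying by $P_q(s)$ gives
$$
\sum_{j=p}^q\omega_{x,s}(p,j,q)P_j=\frac{t-x}{t-s}\Big(P_q-\frac{P_q(s)}{P_p(s)}P_p\Big).
$$
The substitution $t\mapsto t+s$ is unitriangular, so it preserves $D$. Hence (1) gives
$$D\big(f,(t-s)g_1,\dots,(t-s)g_{d-1}\big)=f(s)\,D(g_1,\dots,g_{d-1}).$$

The case $r=0$ is as in Theorem 2. For $r\ge1$, write $T=(t-s_1)\widehat T$. From each $ZP_{u_{i+1}}$ subtract $P_{u_{i+1}}(s_1)/P_{u_i}(s_1)$ times its predecessor, and expand as before. This yields
$$
D(ZP_u,\ TP_{\tilde v})=Z(s_1)\sum_{w\prec u}W_{x_1,s_1}(u,w)\,D\big(\widehat ZP_w,\ \widehat TP_{\tilde v}\big),
$$
and the first assertion follows by induction.

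Now let $v=\varnothing$, and let $R_j$ be the remainder of $ZP_{u_j}$ modulo $T$. In the monic basis $1,\dots,t^{r-1},TP_1,\dots,TP_n$, the left side of the first assertion reduces to
$$
D(R_1,\dots,R_r)=\frac{\det(R_j(s_i))}{\Delta(s)}=\prod_{i=1}^rZ(s_i)\cdot X_u(s,y).
$$
Since $D(P_1,\dots,P_n)=1$, dividing by $\prod_{i\le j}(s_i-x_j)$ gives (6). ∎

Up to renaming variables, (6) is the identity of Hamel and King [HK], written for strict Gelfand–Tsetlin patterns. Setting $s_i=z_i$, $x_i=-z_i/\tau$ and $y_j=-\alpha_j$, and multiplying each $\omega$ by $\tau$, gives [BMN, Theorem 1] with deformation parameter $\tau$.
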